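# A short common proof of the collapsibility theorems for multiparameter random complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kogan proved two collapsibility theorems, one for the lower and one for the upper multiparameter model of random simplicial complexes. We deduce both, at full strength and by one union bound, from a deterministic fact: a complex that does not collapse to dimension $k-1$ has a piece of bounded size that is almost as dense as the boundary of a $(k+1)$-simplex. The proof is elementary and uses no outside result.

## 1. Introduction

A *hypergraph* $H$ is a finite set of finite sets, called *edges*. Its vertex set $V(H)$ is the union of its edges. A *face* of $H$ is a subset of an edge, and the faces form a simplicial complex $\langle H\rangle$. An *$i$-face* has $i+1$ vertices, and $f_i(H)$ is the number of $i$-faces.

An *elementary collapse* of a complex deletes a nonempty face $\sigma$ and a face $\tau$, where $\tau$ is the only face properly containing $\sigma$. A complex *collapses to dimension $m$* if elementary collapses turn it into a complex of dimension at most $m$.

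Let $R$ be the random hypergraph that contains each $(i+1)$-subset of $[n]$ independently with probability $p_i$, for $i\ge1$. It defines two random complexes [2, 3]:

- The *lower model* $\underline X$ consists of the subsets of $[n]$ all of whose subsets of size at least two belong to $R$.
- The *upper model* is $\overline X=\langle R\rangle$.

The exponents $\alpha_i\ge0$ below are fixed, and "a.a.s." means with probability tending to $1$ as $n\to\infty$. We prove the two main theorems of Kogan [7, Theorems 1.5 and 1.6].

**Theorem A.** *Let $p_i=n^{-\alpha_i}$, and let $d\ge1$ satisfy*
$$\sum_{i=1}^d\binom{d+2}{i+1}\alpha_i>d+2 .$$
*Then $\underline X$ a.a.s. collapses to dimension $d-1$.*

**Theorem B.** *Let $p_i=n^{-\alpha_i}$ for $1\le i\le r$ and $p_i=0$ for $i>r$. Put $\beta=\max_{i\le r}(i+1-\alpha_i)$. Then $\overline X$ a.a.s. collapses to dimension $\lfloor\beta\rfloor$.*

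Integer values of $\beta$ are allowed. For $\beta<0$ the conclusion means that $\overline X$ is a.a.s. empty.

### Previous results

Under the hypothesis of Theorem A, Fowler [5] proved that $H^d(\underline X;\mathbb Z)=0$ a.a.s. In the upper model, Farber and Nowik [4] proved a collapse to dimension $\lfloor2\beta\rfloor$ or less for non-integer $\beta>0$. Sharper results than Theorem A are known for two special cases, the Linial–Meshulam complex [1] and the random clique complex [10].

To my knowledge, the only previous proofs of Theorems A and B are those in [7]. They build strongly connected components one simplex at a time and track the expected number of copies through each step. For Theorem A, this leads to a stage-by-stage estimate up to the first simplex attached along its whole boundary. Theorem B needs a separate and longer argument. It uses inclusion–exclusion estimates for "honest" subcomplexes, an invariant called redundancy, a gluing lemma proved by a double induction with several cases, and a bound on attaching complexes in terms of redundancy.

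### What is new

We replace both arguments by the following theorem.

Call $G$ a *trace* of $H$ if $G\subseteq\{e\cap U:e\in H\}$ for some set $U$. One can always take $U=V(G)$. A trace of a trace is a trace. A trace of $H$ has at most as many edges as $H$, and all its faces are faces of $H$.

**Theorem C.** *Let $1\le k<T$ be integers and put $\theta=1-k/T$. Suppose that $\langle H\rangle$ does not collapse to dimension $k-1$. Then $H$ has a trace $G$ with $u$ vertices, $1\le u\le T$, whose edges all have more than $k$ vertices, and such that*
$$\sum_{g\in G}(|g|-k)\ \ge\ \theta u, \tag{1}$$
$$f_i(G)\ \ge\ \frac{\theta u}{k+2}\binom{k+2}{i+1}\qquad(1\le i\le k). \tag{2}$$

The facets of the boundary of a $(k+1)$-simplex give equality in (1) and (2) with $1$ in place of $\theta$. Inequality (1) makes $G$ too dense to occur in the upper model, and (2) makes it too dense to occur in the lower model.

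Several ingredients are familiar, although all are proved here. Treating large connected obstructions separately from small obstructions of high minimum degree follows Kahle [6] and Malen [10] on clique complexes. Lifting collapses from a vertex link is standard [10, 12], as is collapsing strongly connected components separately [7, 10]. The induction in Lemma 2 is related to the exclusion sequences of Matoušek–Tancer [11] and Lew [8], and to the degree bound for cores in [9]. The binomial inequality (3) also appears in [7].

The point that shortens the proof is to take an obstruction that is minimal *among traces*. This is enough minimality to force high degrees. It also keeps the probability estimate simple, because the edges of a trace of $R$ arise from independent events.

## 2. Minimal obstructions

Fix $k\ge0$, and call a set *large* if it has more than $k$ elements. A *$k$-move* deletes from a complex two faces $\sigma\subset\tau$, where $|\sigma|\ge k$ and $\tau$ is the only face properly containing $\sigma$. For $k\ge1$ this is an elementary collapse. The case $k=0$, in which $\sigma$ may be empty, serves only to start an induction.

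A complex is *$k$-reducible* if some sequence of $k$-moves deletes all its large faces. We call $H$ $k$-reducible if $\langle H\rangle$ is. Every face properly containing a $\sigma$ with $|\sigma|\ge k$ is large, so two complexes with the same large faces admit the same sequences of $k$-moves. Hence:

$$\text{Being $k$-reducible depends only on the set of large faces.}\tag{$*$}$$

Call $H$ *$k$-critical* if it is not $k$-reducible but all its other traces are. Every hypergraph that is not $k$-reducible has a $k$-critical trace: among its traces $G$ that are not $k$-reducible, minimize $|V(G)|+|G|$. A $k$-critical hypergraph has at least one edge.

The *link* of a vertex $v$ is the hypergraph $H_v=\{e\setminus\{v\}:v\in e\in H\}$.

**Lemma 1.** *Let $H$ be $k$-critical.*

*(a) Every edge is large.*

*(b) No vertex lies in every edge.*

*(c) If $k\ge1$, no link $H_v$ is $(k-1)$-reducible.*

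*(d) If $k\ge1$, the vertices can be ordered so that each vertex after the first $k$ is the last vertex of some $k$-face.*

*Proof.* (a) By $(*)$, deleting an edge that is not large would leave a smaller trace that is not $k$-reducible.

(b) Suppose $v$ lies in every edge. For the faces $\sigma$ with $v\notin\sigma$ and $|\sigma|\ge k$, delete the pairs $(\sigma,\sigma\cup\{v\})$ in order of decreasing size. These are $k$-moves and they delete all large faces, a contradiction.

(c) Adding $v$ to both faces turns a $(k-1)$-move in the link into a $k$-move in the whole complex. So if $H_v$ were $(k-1)$-reducible, we could delete all large faces containing $v$ without touching any face that misses $v$. The remaining large faces would be those of the trace $\{e\setminus\{v\}:e\in H\}$, which is $k$-reducible. By $(*)$, $H$ would be $k$-reducible.

(d) Start a list with $k$ vertices of one edge. As long as possible, append a new vertex that forms a face with $k$ vertices already listed. Let $U$ be the final set of listed vertices, let $A$ be the set of edges contained in $U$, and let $B=H\setminus A$. The starting edge belongs to $A$. Since the list cannot be extended, every edge of $B$ has fewer than $k$ vertices in $U$.

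Suppose $B\neq\emptyset$. Then $A$ and $B$ are both traces other than $H$, so both are $k$-reducible. No face of $A$ with at least $k$ vertices lies in an edge of $B$. Therefore the moves that reduce $A$ are valid in $\langle H\rangle$, and the large faces they leave are those of $B$. By $(*)$, $H$ is $k$-reducible, a contradiction. So $B=\emptyset$ and $U=V(H)$. ∎

**Lemma 2.** *In a $k$-critical hypergraph, every vertex lies in at least $k+1$ edges, and in at least $\binom{k+1}{i}$ faces of dimension $i$ for each $0\le i\le k$.*

*Proof.* We use induction on $k$. The lemma is trivial for $k=0$, and the face count is trivial for $i=0$.

Let $k\ge1$ and let $v$ be a vertex. By Lemma 1(c), its link has a $(k-1)$-critical trace $L$. By Lemma 1(a) and (b), $L$ has a vertex $w$ and an edge $e$ with $w\notin e$ and $|e|\ge k$.

By induction, $L$ has at least $k$ edges containing $w$. Together with $e$, this makes $k+1$ edges. Likewise, for $1\le i\le k$, it has at least $\binom{k}{i-1}$ faces of size $i$ containing $w$, and at least $\binom ki$ more inside $e$. This makes $\binom{k+1}{i}$ faces of size $i$.

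The link of $v$ has at least as many edges as $L$ and contains its faces. Adding $v$ to these edges and faces proves the lemma. ∎

**Proof of Theorem C.** The hypergraph $H$ is not $k$-reducible. Passing to a trace, we may assume that it is $k$-critical. For $1\le i\le k$, put
$$c_i=\frac1{k+2}\binom{k+2}{i+1}=\frac1{i+1}\binom{k+1}{i}=\frac{k+1}{k+1+i(k-i)}\binom ki\ \le\ \binom ki. \tag{3}$$

*Case 1: $H$ has $u\le T$ vertices.* Take $G=H$. Every edge $g$ is large, so $|g|-k\ge |g|/(k+1)$. Summing Lemma 2 over the vertices gives
$$\sum_{g\in G}(|g|-k)\ge\frac1{k+1}\sum_{g\in G}|g|\ge u
\qquad\text{and}\qquad
f_i(G)\ge\frac{u}{i+1}\binom{k+1}{i}=uc_i .$$

*Case 2: $H$ has more than $T$ vertices.* Let $U=\{v_1,\dots,v_T\}$ be the first $T$ vertices in the order of Lemma 1(d). Let $G$ consist of the large sets of the form $e\cap U$ with $e\in H$. For $k<j\le T$, choose a $k$-face $\sigma_j$ of $H$ with last vertex $v_j$. The $\sigma_j$ are faces of $G$, and they cover $U$ because $\sigma_{k+1}=\{v_1,\dots,v_{k+1}\}$. So $u=T$, and the number of faces $\sigma_j$ is $T-k=\theta u$.

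If $\sigma_j$ lies in an edge $g$, then $v_j$ is not among the first $k$ vertices of $g$. Hence $g$ contains at most $|g|-k$ of the $\sigma_j$, which gives (1). Each $\sigma_j$ contains $\binom ki$ faces of dimension $i$ with last vertex $v_j$. Hence $f_i(G)\ge\theta u\binom ki\ge\theta uc_i$, which is (2). ∎

## 3. Proof of Theorems A and B

If $\beta<0$ in Theorem B, then $\mathbb E|R|\le rn^\beta\to0$, so $\overline X$ is a.a.s. empty. Assume from now on that $\beta\ge0$. Define $H$, $k$ and $\rho$ as follows:

$$\begin{array}{llll}
\text{Theorem A:}& H=\underline X, & k=d, & \displaystyle\rho=\frac1{k+2}\sum_{i=1}^k\binom{k+2}{i+1}\alpha_i;\\[3mm]
\text{Theorem B:}& H=R, & k=\lfloor\beta\rfloor+1,\quad & \displaystyle\rho=1+\frac{k-\beta}{r}.
\end{array}$$

In both cases $k\ge1$ and $\rho>1$, and we must show that $\langle H\rangle$ a.a.s. collapses to dimension $k-1$. Fix $T>k$ so large that $\theta=1-k/T$ satisfies $\rho\theta>1$.

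Let $G$ be a fixed hypergraph with vertex set $U\subseteq[n]$ of size $u$, $1\le u\le T$, whose edges are large and which satisfies (1) and (2). We claim that
$$\Pr(G\text{ is a trace of }H)\le C\,n^{-\rho\theta u}, \tag{4}$$
where $C$ does not depend on $n$ or $G$.

*Lower model.* If $G$ is a trace of $\underline X$, then all faces of $G$ of dimensions $1,\dots,k$ belong to $R$. By (2), this has probability
$$n^{-\sum_{i=1}^k\alpha_if_i(G)}\le n^{-\rho\theta u}.$$

*Upper model.* For $g\in G$, let $E_g$ be the event that $e\cap U=g$ for some $e\in R$. Then $G$ is a trace of $R$ exactly when all the $E_g$ occur. These events are independent, since they concern disjoint families of sets $e$. We may assume that $|g|\le r+1$ for all $g\in G$, as otherwise the probability is zero. Then $|g|-k\le r$, and so
$$|g|-\beta=(|g|-k)+(k-\beta)\ge\rho\,(|g|-k).$$
At most $n^{s-|g|}$ sets of size $s$ contain $g$, and each belongs to $R$ with probability at most $n^{\beta-s}$. There are at most $r$ possible sizes $s$, so
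$$\Pr(E_g)\le r\,n^{\beta-|g|}\le r\,n^{-\rho(|g|-k)}.$$
Multiplying over $g\in G$ and using (1) gives (4) with $C=r^{2^T}$.

*The union bound.* For each $u\le T$ there are at most $2^{2^T}n^u$ choices of $G$. By Theorem C and (4), the probability that $\langle H\rangle$ does not collapse to dimension $k-1$ is at most
$$2^{2^T}C\sum_{u=1}^{T}n^{(1-\rho\theta)u}=O\!\left(n^{1-\rho\theta}\right)\longrightarrow0 .$$
This proves Theorems A and B. ∎

**Remark.** The proof uses only independence and upper bounds on the probabilities. Both theorems therefore remain true if each $(i+1)$-set has its own probability, at most $p_i$. In particular, $\alpha_i=\infty$ is allowed. Theorem A needs no assumption on $p_i$ for $i>d$. For $\beta\ge0$, Theorem B uses nothing about sets of size at most $\lfloor\beta\rfloor+1$, so it does not matter whether isolated vertices are added to $\overline X$.
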